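\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\se}{\equiv^{\mathrm{s}}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mbF}{\mathbf{F}}
\newcommand{\mbH}{\mathbf{H}}
\newcommand{\ind}{\mathop{\,\raisebox{-.5ex}{$\smile$}\kern-.64em\raisebox{.3ex}{$|$}\kern.4em}\nolimits}

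\title[Ramsey expansions of simple homogeneous structures]
{On Ramsey expansions and free amalgamation for simple homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mcM$ be a countable simple structure which is homogeneous in a finite relational vocabulary, of any arity. We prove that
(a) $\mcM$ has finite Ramsey degrees, so it has an $\omega$-categorical Ramsey expansion and the universal minimal flow of its automorphism group is metrizable;
(b) $\mcM$ has the same age as a structure interpretable in an $\omega$-categorical free amalgamation structure with a generic linear order.
Both results hold for all $\omega$-categorical one-based structures of finite SU-rank with trivial dependence. The main step is an amalgamation theorem in all dimensions: in rank one, compatible types placed on the cliques of a graph can be realized simultaneously, provided that they come from a suitable simple expansion.
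\end{abstract}

\maketitle

\section{Introduction}

\noindent
A countable structure with a finite relational vocabulary is {\em homogeneous} if its automorphisms induce all isomorphisms between its finite substructures. The stable homogeneous structures are described by a theory due to Lachlan and others \cite{Lach97}. In particular they are all interpretable in a dense linear order \cite{Lach87}. A natural next aim is a theory of the simple ones, with random structures added to the building blocks.

Ahlman and Koponen \cite{AK} took an early step. They showed that in a binary simple homogeneous structure with trivial dependence, every definable geometry of SU-rank 1 is a reduct of a binary random structure. Koponen went on to describe the binary case \cite{Kop-binary} and to study the ternary one \cite{Kop-ternary}. Palac\'{\i}n \cite{Pal} related homogeneous structures of higher arity to random structures under higher amalgamation hypotheses. Baldwin, Freitag and Mutchnik \cite{BFM} proved Koponen's conjecture that every simple homogeneous structure has finite SU-rank, and showed that it is one-based.

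Forking in these structures is therefore understood. But this says little about the structures themselves. In rank 1 with degenerate algebraic closure, independence is just disjointness, and what remains is to understand which types fit together. The independence theorem concerns three sets at a time. From arity 3 on, its analogue for four sets can fail, because of forbidden configurations (as in the tetrahedron-free hypergraph) or because of parity laws (as in a two-graph). The first phenomenon suggests replacing random structures by free amalgamation structures.

We consider two problems. {\em Let $\mcM$ be homogeneous and simple, with no restriction on its arity or rank.}
\begin{itemize}
\item[(A)] Does $\mcM$ have an $\omega$-categorical expansion with the Ramsey property?
\item[(B)] Can $\mcM$ be obtained from a free amalgamation structure and a linear order?
\end{itemize}

Problem (A) is the simple case of a central question of structural Ramsey theory, which goes back to Bodirsky, Pinsker and Tsankov \cite{BPT}; see also \cite[Section 7]{EHN}. The answer is yes for stable $\mcM$, by Lachlan's interpretation and Ramsey's theorem. The general Ramsey theorems of Ne\v{s}et\v{r}il and R\"odl \cite{NR77} and of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN} settle many other cases, but they require explicit knowledge of how partial structures can be completed. Simplicity and $\omega$-categoricity alone do not suffice. Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} found the first $\omega$-categorical structure without such an expansion. Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il \cite{BHJN} have now shown that the symplectic space over $\mathbb{F}_2$ has none, although it is one-based and of SU-rank 1.

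We answer both problems positively. {\em Every simple homogeneous structure has an $\omega$-categorical Ramsey expansion (Theorem~\ref{main Ramsey}), and has the same age as a structure interpretable in an $\omega$-categorical free amalgamation structure with a generic order (Theorem~\ref{main free}).} The second statement is a counterpart, for all arities and ranks, of the theorem of Ahlman and Koponen. It determines $\mcM$, since a homogeneous structure is determined by its age. The Ramsey expansion and the free amalgamation structure have finitely many relations of each arity. We do not prove that their vocabularies can be taken finite.

Both theorems rest on Theorem~\ref{clique theorem}, which says roughly that in rank 1 all parity laws can be removed by a simple expansion, after which only cliques can obstruct amalgamation. The expansion records types over additional base points. This is modelled on stable theories, where independent systems of models amalgamate \cite[Chapter XII]{She} and failures of higher amalgamation are explained by finite covers \cite{Hru, GKK}. The passage to acl-complete sets in \cite{AK} is a related step. The stable arguments use stationarity and finite satisfiability, which we do not have. We instead apply the independence theorem in certain reducts of $\mcM$ with parameters.

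Section~\ref{Preliminaries} collects the results that we quote. Section~\ref{Systems} reduces the problems to rank 1 and constructs the expansions by base points. Section~\ref{Grids} contains the main technical work, a uniqueness theorem for amalgams. Section~\ref{Cliques} derives the corresponding existence theorem, and Section~\ref{Main} solves (A) and (B).

\section{Preliminaries}\label{Preliminaries}

\subsection{General notation and terminology}

Vocabularies are countable and relational. Structures denoted $\mcM, \mcN, \ldots$ are countably infinite, with universes $M, N, \ldots$. The set of entries of a tuple $\bar a$ is $\rng(\bar a)$. The power set of $Y$ is $\mcP(Y)$, and $\mcP^-(Y) = \mcP(Y) \setminus \{Y\}$. A {\em complex} is a finite nonempty family of finite sets which is closed under subsets.

A {\em reduct} of $\mcM$ is a structure on $M$ whose relations are $\es$-definable in $\mcM$, and $\mcM$ is then an {\em expansion} of it. The {\em age} of $\mcM$ is the class of finite structures that embed into it. We write $\bar a \equiv_C \bar b$ for equality of types over $C$, omitting $C$ if it is empty. A {\em copy} of a finite set $B \subseteq M$ is its image under an elementary map into $\mcM$. If $\mcM$ is homogeneous, this is just an isomorphic substructure.

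\subsection{Ramsey degrees and free amalgamation}

\begin{defin}
Let $\mcM$ be $\omega$-categorical.

(i) $\mcM$ has {\em finite Ramsey degrees} if for every $j$ there is $d$ with the following property. For every finite $B \subseteq M$ and every colouring of $M^j$ with finitely many colours, $B$ has a copy $B'$ such that at most $d$ colours occur on $(B')^j$.

(ii) $\mcM$ is {\em Ramsey} if, for all $j$, $B$ and colourings as in (i), there is a copy $B'$ on which the colour of a $j$-tuple depends only on its type.
\end{defin}

\noindent
By compactness these agree with the usual definitions for the age of $\mcM$, when all $\es$-definable relations are named. The next fact is due to Zucker \cite{Zuc}, building on \cite{KPT}.

\begin{fact}\label{Zucker}
For $\omega$-categorical $\mcM$ the following are equivalent: $\mcM$ has finite Ramsey degrees; $\mcM$ has an $\omega$-categorical Ramsey expansion; the universal minimal flow of $\mathrm{Aut}(\mcM)$ is metrizable.
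\end{fact}

A {\em free amalgamation class} is a class of finite structures closed under isomorphism, substructures, and amalgams in which no points are identified and no tuples are added to the relations. We use the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR77, NR89} in the following form.

\begin{fact}\label{NR}
Let $\mbF$ be a free amalgamation class with finitely many isomorphism types of each size, and let $\mbF^<$ consist of its members with arbitrary linear orders. For all $W \in \mbF^<$ and $j, q < \omega$ there is $Z \in \mbF^<$ such that, for every $q$-colouring of $Z^j$, there is a substructure isomorphic to $W$ on which the colour of a $j$-tuple depends only on its quantifier-free type.
\end{fact}

\noindent
The Fra\"{\i}ss\'e limit of such a class $\mbF^<$ will be called an {\em ordered free structure}. It is $\omega$-categorical and Ramsey.

\subsection{Simple $\omega$-categorical structures and strong types}

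See \cite{Cas, Wag} for simplicity theory. The operators $\acl$ and $\dcl$ are taken in $\mcM\meq$. Suppose that $\mcM$ is $\omega$-categorical and $C \subseteq M\meq$ is finite. We write $\bar a \se_C \bar b$ if $\bar a$ and $\bar b$ have the same {\em strong type} over $C$, that is, the same type over $\acl(C)$. On each sort, $\se_C$ is the finest $C$-definable equivalence relation with finitely many classes. If $\bar a \se_C \bar b$, then for every $\bar c$ there is $\bar d$ in $\mcM\meq$ with $\bar a \bar c \se_C \bar b \bar d$. The independence theorem takes the following form (see \cite[Section 2.4]{AK}).

\begin{fact}\label{IT}
Let $\mcM$ be $\omega$-categorical and simple. Let $C, Y_1, \ldots, Y_m \subseteq M\meq$ be finite, with $Y_1, \ldots, Y_m$ independent over $C$. Suppose that $\bar c_i \ind_C Y_i$ and $\bar c_i \se_C \bar c_1$ for all $i$. Then there is $\bar c$ such that $\bar c \equiv_{CY_i} \bar c_i$ for all $i$. It can be chosen independent over $C$ from any given finite set.
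\end{fact}

A simple $\omega$-categorical structure is {\em one-based} if any $A$ and $B$ are independent over $\acl(A) \cap \acl(B)$. It has {\em trivial dependence} if $A \ind_C B_1$ and $A \ind_C B_2$ imply $A \ind_C B_1B_2$. In both definitions the sets consist of imaginaries in any model of the theory. Our theorems hold under the following hypothesis:
\begin{equation}\tag{T}\label{T}
\text{$\mcM$ is $\omega$-categorical, of finite SU-rank, one-based, and has trivial dependence.}
\end{equation}
Finiteness of the vocabulary is used only through the next fact. Finite rank and one-basedness are proved in \cite{BFM}, and trivial dependence then follows by \cite[Fact 2.7(i)]{Kop-one-based}.

\begin{fact}\label{BFM}
Every simple homogeneous structure satisfies \eqref{T}.
\end{fact}

\subsection{Basic structures}

\begin{defin}
$\mcM$ is {\em basic} if it is $\omega$-categorical, supersimple of SU-rank 1, and $\acl(A) \cap M = A$ for all $A \subseteq M$.
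\end{defin}

\noindent
The rank condition says that no formula $\varphi(x, \bar b)$ in one variable with infinitely many solutions divides over $\es$. We use the following properties of a basic structure $\mcM$ without comment.
\begin{itemize}
\item For subsets of $M$, $A \ind_C B$ if and only if $A \cap B \subseteq C$.
\item Every reduct of $\mcM$ is basic. (An indiscernible sequence in the reduct can be replaced by one in $\mcM$, by Ramsey's theorem.) Tuples with the same strong type in $\mcM$ have the same strong type in the reduct.
\item For finite $C \subseteq M$, the structure $\mcM_C$ on $M \setminus C$ with all $C$-definable relations is basic. Its strong types are the strong types over $C$.
\item A tuple disjoint from a finite set $C$ can be moved off any finite set without changing its strong type over $C$. Hence every cofinite subset of $M$ is an elementary substructure.
\end{itemize}

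\section{Independent systems and structures of rank one}\label{Systems}

\noindent
In this section one construction of basic structures is applied twice. Let $\mcM$ be $\omega$-categorical and simple. Fix nonempty $\es$-definable sets $D_k \subseteq M\meq$, for $k < \omega$, each contained in finitely many sorts.

A {\em system} on a complex $\Delta$ is a family $x = (x_{\bar c})$, where $\bar c$ ranges over the tuples without repetitions such that $\rng(\bar c) \in \Delta$, and $x_{\bar c} \in D_{|\bar c|}$. Let $x[S]$ list the $x_{\bar c}$ with $\rng(\bar c) = S$. For $\Delta' \subseteq \Delta$ let $x(\Delta')$ list the $x[S]$ with $S \in \Delta'$. We abbreviate $x(\mcP(Y))$ to $x(Y)$, and a system {\em on $Y$} means a system on $\mcP(Y)$. The system is {\em independent} if
\begin{equation}\label{independent system}
x[S_i] \ \ind_{x(\mcP^-(S_i))} \ x[S_1] \ldots x[S_{i-1}] \quad \text{for all } i,
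\end{equation}
where $S_1, S_2, \ldots$ enumerates $\Delta$ so that every set comes after its proper subsets.

As in the stable case \cite[Chapter XII]{She}, the enumeration is irrelevant. Indeed, any two such enumerations are connected by exchanges of adjacent incomparable sets, and these preserve \eqref{independent system} by symmetry and transitivity. Thus independence passes to subcomplexes. By enumerating $\Delta_1 \cap \Delta_2$ first and the rest of $\Delta_1$ next, we also see that a system on $\Delta_1 \cup \Delta_2$ is independent if and only if its restrictions to the complexes $\Delta_1$ and $\Delta_2$ are independent and
\begin{equation}\label{gluing}
x(\Delta_1) \ \ind_{x(\Delta_1 \cap \Delta_2)} \ x(\Delta_2).
\end{equation}

We regard the type of a system on $Y$ as a relational structure on $Y$. There is one $k$-ary symbol for each type of a system on $\{1, \ldots, k\}$, and it holds of the $k$-tuples of distinct elements on which $x$ has that type.

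\begin{lem}\label{systems lemma}
Let $\mbH$ be a class of types of independent systems on finite sets, closed under renaming and restriction, with exactly one member on $\es$. Suppose that
\begin{itemize}
\item[$(*)$] if $\Delta \subseteq \mcP(Y)$ and $x$ is an independent system on $\Delta$ whose restriction to each $S \in \Delta$ has its type in $\mbH$, then $x$ extends to a system on $Y$ with type in $\mbH$.
\end{itemize}
Then $\mbH$ is an amalgamation class and its Fra\"{\i}ss\'e limit $\mcN$ is basic.
\end{lem}

\begin{proof}
Suppose that members of $\mbH$ on $Y_1$ and $Y_2$ agree on $Y_1 \cap Y_2$. Realize them independently over a realization of the common part. By \eqref{gluing} and $(*)$ we get an amalgam on $Y_1 \cup Y_2$. So $\mbH$ has disjoint amalgamation, and every subset of $N$ is algebraically closed in $\mcN$. There are finitely many members of $\mbH$ on each finite set, so $\mcN$ is $\omega$-categorical.

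Let $(\bar b_i)_{i < \omega}$ be indiscernible in $\mcN$, let $a \notin \rng(\bar b_0)$ and let $0 < m < \omega$. It suffices to find $a'$ with $a' \bar b_i \equiv a \bar b_0$ for all $i < m$. The sets $B_i = \rng(\bar b_i)$ pairwise intersect in a fixed set $C$. Put $Y = \bigcup_{i<m} B_i$ and realize the type of $Y$ by a system $x$. The tuples $x(B_i)$ are independent over $x(C)$. They have the same strong type over $x(C)$, since they begin an infinite sequence which is indiscernible over it.

Let $a'$ be a new index. For each $i$, the desired type on $B_i \cup \{a'\}$ prescribes a type for $x(C \cup \{a'\})$ over $x(B_i)$. These types do not fork over $x(C)$, and they are conjugate over $\acl(x(C))$. By Fact~\ref{IT} they have a common realization which is independent from $x(Y)$ over $x(C)$. This extends $x$ to an independent system on $\mcP(Y) \cup \mcP(C \cup \{a'\})$.

Now, for each $i$ in turn, realize the rest of the desired type on $B_i \cup \{a'\}$ over $x(B_i)\,x(C \cup \{a'\})$, independently from everything chosen so far. The system stays independent by \eqref{gluing}. By $(*)$ we get a member of $\mbH$ on $Y \cup \{a'\}$, and it embeds into $\mcN$ over $Y$.
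\end{proof}

The first application provides base points over all finite sets.

\begin{lem}\label{base points}
Every basic $\mcM$ has a basic expansion $\mcM^{+}$ with the following property. If $C \subseteq Y \subseteq M$ are finite and $y \in Y \setminus C$, then there is $e \in M \setminus Y$ such that
\begin{enumerate}
\item $e \se_C y$ in $\mcM$, and
\item tuples from $Y$ with the same type over $C$ in $\mcM^+$ have the same type over $Ce$ in $\mcM$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m(k)$ bound the number of strong 1-types of $\mcM_C$ for $|C| = k$. Consider systems on $Y$ consisting of an element $y^\flat \in M$ for each $y \in Y$, and a tuple $e_{\bar c} \in M^{m(|\bar c|)}$ for each $\bar c$. (Thus $D_1 = M^{1 + m(1)}$, and $D_k = M^{m(k)}$ for $k \neq 1$.) We require that all entries of the system are distinct, that $e_{\bar c}$ represents all strong 1-types of $\mcM_{\rng(\bar c^{\,\flat})}$, and that $e_{\bar c}$ has a fixed type when $\bar c$ is empty. Such systems are independent. Let $\mbH$ be the class of their types.

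A system as in $(*)$ has distinct entries, by \eqref{independent system}. We can extend it by choosing new elements for the missing entries. So $(*)$ holds, and the limit $\mcN$ is basic.

Give each tuple $\bar y$ of $\mcN$ the $\mcM$-type of $\bar y^\flat$. Every nonalgebraic 1-type over $\bar y^\flat$ can be realized outside the rest of the system, and so occurs in an extension belonging to $\mbH$. By back and forth, the resulting reduct of $\mcN$ is isomorphic to $\mcM$, and we may take $\mcN$ to be an expansion $\mcM^+$ of $\mcM$.

Given $C \subseteq Y$, realize the system type of $Y$ with $c^\flat = c$ for all $c \in Y$. Let $\bar c$ enumerate $C$, and let $e$ be an entry of $e_{\bar c}$ satisfying (1). The $\mcM^+$-type of a tuple $\bar c \bar y$ determines the $\mcM$-type of $\bar c \bar y e_{\bar c}$, which gives (2).
\end{proof}

The second application reduces our problems to basic structures.

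\begin{lem}\label{reduction}
Suppose that $\mcM$ satisfies \eqref{T}. Then there are a basic $\mcN$, a $\es$-definable set $X \subseteq N^r$ for some $r$, and a map $\pi : X \to M$ such that
\begin{enumerate}
\item the type of $(\bar u_1, \ldots, \bar u_j) \in X^j$ in $\mcN$ determines that of $(\pi(\bar u_1), \ldots, \pi(\bar u_j))$ in $\mcM$, and
\item $\pi(X)$ contains a copy of every finite subset of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b \in M$ let $\Lambda(b)$ be the family of algebraically closed subsets of $\acl(b)$. Its chains have bounded length, because $Z \subsetneq Z'$ implies $\su(b/Z') < \su(b/Z)$.

We claim that $\Lambda(b)$ is finite. Otherwise take $Z_0$ maximal with infinitely many members above it. Then $Z_0$ has infinitely many immediate successors $Z_1, Z_2, \ldots$. Any two intersect in $Z_0$, so they are independent over $Z_0$ by one-basedness. By trivial dependence the whole sequence is independent over $Z_0$. Then the sets $\acl(Z_1 \ldots Z_m)$ form an infinite chain, a contradiction.

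Each $Z \in \Lambda(b)$ is the algebraic closure of a single imaginary $e_Z$. As there are finitely many 1-types, some $r$ exceeds all $|\Lambda(b)|$, and the $e_Z$ can be taken in a fixed finite union $D$ of sorts. We may assume that $D$ contains $M$ and an imaginary $0 \in \dcl(\es) \setminus M$. Let $D_k = D$ for $1 \leq k \leq r$, and $D_k = \{0\}$ otherwise.

Let $\mbH$ consist of all types of independent systems. Condition $(*)$ holds, since missing entries can be set to $0$. Let $\mcN$ be the limit. By $\omega$-categoricity we can choose elements $x_{\bar c} \in M\meq$, for all tuples $\bar c$ from $N$ without repetitions, which realize the prescribed type on every finite subset. For $\bar u \in N^r$ delete repeated entries to get $\bar c$, and put $\pi(\bar u) = x_{\bar c}$ whenever this element is in $M$. This defines $X$ and $\pi$, and (1) holds.

For (2), let $B \subseteq M$ be finite, let $\Lambda = \bigcup_{b \in B} \Lambda(b)$, and let $Y$ be the disjoint union of $B$ and $\Lambda$. For $Z \in \Lambda$ and $b \in B$ put
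\[ S_Z = \{Z' \in \Lambda : Z' \subseteq Z\}, \qquad S_b = \Lambda(b) \cup \{b\}. \]
These sets are distinct and have at most $r$ elements. Define a system $x'$ on $Y$ by placing $e_Z$ at one enumeration of $S_Z$, $b$ at one enumeration of $S_b$, and $0$ everywhere else. It is enough to show that $x'$ is independent.

Condition \eqref{independent system} is clear at $S_b$, since $b$ is algebraic over $e_{\acl(b)}$. Consider $S_Z$, and let $E = x'(\mcP^-(S_Z))$, which is contained in $Z$. Let $t$ be a nonzero entry at a set which does not contain $S_Z$. Then $Z \not\subseteq \acl(t)$. So $Z \cap \acl(t)$ is a member of $\Lambda$ properly contained in $Z$, and it lies in $\acl(E)$. One-basedness gives $e_Z \ind_E t$. By trivial dependence, $e_Z$ is independent over $E$ from all such $t$ together.
\end{proof}

\section{Uniqueness of amalgams in basic structures}\label{Grids}

\noindent
Throughout this section $\mcM$ is basic. Amalgams in an unstable structure are far from unique. We therefore compare them only by asking what can be attached to their faces.

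\begin{defin}
A {\em shape} is a finite set $I$ partitioned into nonempty {\em parts}. Its {\em faces} are the subsets which meet every part at most once. Its {\em dimension} is the number of parts with more than one element. A {\em grid} of shape $I$ is an injective map $a : I \to M$. We write $a_i$ for its values and $a_J$ for its restriction to $J \subseteq I$.

The structure $\mcM[a]$ has universe $M \setminus a(I)$. For each face $\sigma$ and each formula $\varphi$ of $\mcM$ it has a relation symbol, interpreted as $\varphi(\bar x, a_\sigma)$. Grids $a, b$ of the same shape are {\em equivalent in $\mcM$}, written $a \approx b$, if $\mcM[a] \cong \mcM[b]$.
\end{defin}

\noindent
So an isomorphism $\mcM[a] \to \mcM[b]$ is a bijection $f$ such that $f \cup \{a_i \mapsto b_i : i \in \sigma\}$ is elementary in $\mcM$ for every face $\sigma$. Being a reduct of $\mcM_{a(I)}$, the structure $\mcM[a]$ is basic.

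We display grids by listing their parts. For instance $(a, \{y, y'\}, e)$ has the parts of $a$, a part with entries $y, y'$ in this order, and the singleton part $e$. Singleton parts act as constants: $(a, e) \approx (b, e')$ if and only if some isomorphism $\mcM[a] \to \mcM[b]$ maps $e$ to $e'$.

\begin{defin}
A basic expansion $\mcM'$ of $\mcM$ {\em $n$-controls} $\mcM$ if the following holds. Whenever $a, b$ are grids of the same shape, of dimension at most $n$, and $a_\sigma \equiv b_\sigma$ in $\mcM'$ for all faces $\sigma$, then $a \approx b$ in $\mcM$.
\end{defin}

\begin{theor}\label{control theorem}
For every $n$, every basic structure has a basic expansion which $n$-controls it.
\end{theor}

\noindent
Neither the sizes of the parts nor the number of singleton parts is bounded here.

\subsection{Proof of Theorem~\ref{control theorem}}

We need three lemmas. The first describes equivalence from the point of view of a single part. We shall apply it to different parts of the same grid.

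\begin{lem}\label{one part}
Let $a, b$ be grids of shape $I$, let $K$ be a part, and let $J = I \setminus K$. Then $a \approx b$ if and only if there is an isomorphism $g : \mcM[a_J] \to \mcM[b_J]$ such that $g(a_i) \se b_i$ in $\mcM[b_J]$ for every $i \in K$.
\end{lem}

\begin{proof}
Let $f : \mcM[a] \to \mcM[b]$ be an isomorphism. For $i \in K$, the map $f \cup \{a_i \mapsto b_i\}$ is an isomorphism between cofinite substructures of $\mcM[a_J]$ and $\mcM[b_J]$, so it is elementary. Choose $d_i \notin a(I)$ with $d_i \se a_i$ in $\mcM[a_J]$. By $\omega$-categoricity some isomorphism $g : \mcM[a_J] \to \mcM[b_J]$ agrees with $f$ on all the $d_i$. Then $g(a_i) \se f(d_i) \se b_i$.

Conversely, let $g$ be given. Work in $\mcQ = \mcM[b_J]$ and put $a'_i = g(a_i)$ for $i \in K$. We construct a bijection $f$ from $Q \setminus a'(K)$ to $Q \setminus b(K)$ such that $f \cup \{a'_i \mapsto b_i\}$ is elementary for every $i \in K$. Then $f \circ g$ shows that $a \approx b$.

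Call a finite partial map $p : Y \to Y'$ between these two sets {\em good} if it is a bijection which extends to an automorphism $h$ of $\mcQ$ with
\[ h(a'_i) \se_{Y'} b_i \quad \text{for all } i \in K. \]
The empty map is good, and the definition is symmetric in the two sides. So it suffices to extend a good $p$ to a given $c \notin Y \cup a'(K)$.

Choose distinct new elements $d_i \se_{Yc} a'_i$, and let $\bar c$ list $c$ and all the $d_i$. For each $i$ choose $\bar c_i$ with $(b_i, \bar c_i) \se_{Y'} (h(a'_i), h(\bar c))$. The $b_i$ are independent over $Y'$. Fact~\ref{IT} therefore gives a tuple $\bar c\,' = (c', (d'_i)_{i \in K})$, disjoint from $Y' \cup b(K)$, such that
\[ (b_i, \bar c\,') \equiv_{Y'} (h(a'_i), h(\bar c)) \quad \text{for all } i \in K. \]
Let $h'$ be an automorphism which extends $p$ and maps $\bar c$ to $\bar c\,'$. Then $h'(a'_i) \se_{Y'c'} d'_i \se_{Y'c'} b_i$. So $p \cup \{c \mapsto c'\}$ is good.
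\end{proof}

The second lemma says that doubling a point does not split strong types.

\begin{lem}\label{doubling}
Let $(a, \{y, \tilde y\}, c, c')$ be a grid. If $c \se c'$ in $\mcM[a, y]$ and $y \se \tilde y$ in $\mcM[a, c, c']$, then $c \se c'$ in $\mcM[a, \{y, \tilde y\}]$.
\end{lem}

\begin{proof}
For a finite subset $P$ of $\mcM[a, y]$, call $t \neq y$ a {\em $P$-double} if $t \se y$ in $\mcM[a, P]$, where the elements of $P$ form singleton parts. Such elements exist, and a $P$-double is a $P'$-double for all $P' \subseteq P$. If $t, t'$ are $P$-doubles, Lemma~\ref{one part} gives an isomorphism $\mcM[a, \{y, t\}] \to \mcM[a, \{y, t'\}]$ which fixes $P$ pointwise.

Let $E(v, v')$ mean that $v \se v'$ in $\mcM[a, \{y, t\}]$ for some, equivalently every, $\{v, v'\}$-double $t$. This relation is invariant under the automorphisms of $\mcM[a, y]$, so it is $\es$-definable there. On any finite set $P$ it can be computed from a single $P$-double. Hence it is an equivalence relation. Its number of classes is at most the number of strong 1-types of $\mcM[a, \{y, t\}]$, which is finite and the same for all $\es$-doubles $t$. So $c \se c'$ in $\mcM[a,y]$ implies $E(c, c')$. Since $\tilde y$ is a $\{c, c'\}$-double, we are done.
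\end{proof}

The third lemma is the heart of the proof. It says that one base point $e$ detects strong types in $\mcM[a]$, however $e$ is related to the nonsingleton parts of $a$. We move these parts, one at a time, until $e$ is related to them in the same way as $y$ is.

\begin{lem}\label{large}
Let $\mcM_0, \ldots, \mcM_{2n+1}$ be basic structures such that each $\mcM_{l+1}$ $n$-controls $\mcM_l$. Let $a$ be a grid of dimension $n$, and let $C$ be the set of entries of its singleton parts. Let $y, y', e$ be distinct elements outside $a$ such that, in $\mcM_{2n+1}$,
\[ e \se_C y \quad \text{and} \quad (a_\sigma, e, y) \equiv (a_\sigma, e, y') \text{ for all faces } \sigma. \]
Then $y \se y'$ in $\mcM_0[a]$.
\end{lem}

\begin{proof}
Let $K_1, \ldots, K_n$ be the nonsingleton parts. Let $J_i$ be the union of $K_1, \ldots, K_i$ and the singleton parts, and put $l(i) = 2(n-i) + 1$. We construct grids $a^0, \ldots, a^n$, of the same shape as $a$ and avoiding $y, y', e$, such that
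\begin{enumerate}
\item $(a^i, \{y, y'\}) \approx (a, \{y, y'\})$ in $\mcM_0$,
\item $(a^i_\sigma, e, y) \equiv (a^i_\sigma, e, y')$ in $\mcM_{l(i)}$ for all faces $\sigma$, and
\item $e \se y$ in $\mcM_{l(i)}[a^i_{J_i}]$.
\end{enumerate}
Take $a^0 = a$. Suppose that $a^{i-1}$ has been found and put $l = l(i-1)$. Write $a^{i-1} = (u, w, z)$, where $u$ is the restriction to $J_{i-1}$, $w = (w_k)_{k \in K_i}$, and $z$ is the rest.

\medskip
\noindent
{\em Step 1: a replacement for $w$ which does not separate $e$ from $y$.}
Work in $\mcQ = \mcM_l[u]$. Choose distinct new elements $d \se_w y$ and $t_k \se_{zy} w_k$ for $k \in K_i$, and let $t = (t_k)$. By (3) there are $w^*, d^*$ with $(w^*, d^*, e) \se (w, d, y)$. Apply Fact~\ref{IT} to $(w^*, d^*)$ over $e$ and $(w, d)$ over $zyt$. We obtain new $\tilde w, \tilde d$ with
\[ (\tilde w, \tilde d, e) \equiv (w, d, y) \quad \text{and} \quad (\tilde w, \tilde d) \equiv_{zyt} (w, d). \]
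Hence $e \se_{\tilde w} \tilde d \se_{\tilde w} y$ and $\tilde w_k \se_{zy} t_k \se_{zy} w_k$ in $\mcQ$. Passing to reducts of $\mcQ_{\tilde w}$ and $\mcQ_{zy}$, we get
\begin{align}
e &\se y \quad \text{in } \mcM_l[u, \tilde w], \label{alpha} \\
\tilde w_k &\se w_k \quad \text{in } \mcM_l[u, z, y], \text{ for all } k \in K_i. \label{beta}
\end{align}

\noindent
{\em Step 2: taking $y'$ into account.}
Choose a new element $\tilde y$ which has the same strong type as $y$ over $u w z \tilde w e$ in $\mcM_l$. By \eqref{beta} and Lemma~\ref{doubling},
\begin{equation}\label{gamma}
\tilde w_k \se w_k \quad \text{in } \mcM_l[u, z, \{y, \tilde y\}].
\end{equation}
Fix $k \in K_i$. The grids $(u, z, \{y, \tilde y\}, w_k, e)$ and $(u, z, \{y, y'\}, w_k, e)$ have dimension $n$. Their corresponding faces have the same types in $\mcM_l$, by (2) and the choice of $\tilde y$. Since $\mcM_l$ $n$-controls $\mcM_{l-1}$, there is an isomorphism
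\[ f_k : \mcM_{l-1}[u, z, \{y, \tilde y\}] \to \mcM_{l-1}[u, z, \{y, y'\}] \]
which fixes $w_k$ and $e$. Put $w^\circ_k = f_k(\tilde w_k)$. By composing $f_k$ with an automorphism of $\mcM_{l-1}$ over $uzyy'w_ke$, we can make the $w^\circ_k$ distinct. Let $a^i = (u, w^\circ, z)$.

\medskip
\noindent
{\em Step 3: verification.}
By \eqref{gamma}, $w^\circ_k \se w_k$ in $\mcM_{l-1}[u, z, \{y, y'\}]$ for all $k$. Lemma~\ref{one part}, applied to the part $K_i$ with $g$ the identity, shows that $(a^i, \{y, y'\}) \approx (a^{i-1}, \{y, y'\})$ in $\mcM_{l-1}$. This gives (1).

If $s$ is the tuple of entries on a face of $(u, z)$, then in $\mcM_{l-1}$
\[ (s, w^\circ_k, e, y) \equiv (s, \tilde w_k, e, y) \equiv (s, \tilde w_k, e, \tilde y) \equiv (s, w^\circ_k, e, y'). \]
This gives (2). It also shows that the grids $(u, w^\circ, e, y)$ and $(u, \tilde w, e, y)$, of dimension $i \leq n$, have the same $\mcM_{l-1}$-types on their faces. So they are equivalent in $\mcM_{l-2} = \mcM_{l(i)}$, and (3) follows from \eqref{alpha}. The construction is complete.

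\medskip
Finally, $l(n) = 1$, so (2) implies that $(a^n, e, y) \approx (a^n, e, y')$ in $\mcM_0$. Thus $(e, y) \equiv (e, y')$ in $\mcM_0[a^n]$. Together with (3) this yields $y \se e \se y'$ in $\mcM_0[a^n]$. By (1) and Lemma~\ref{one part}, now applied to the part $\{y, y'\}$, we get $y \se y'$ in $\mcM_0[a]$.
\end{proof}

We now prove Theorem~\ref{control theorem}, by induction on $n$ for all basic structures simultaneously. Every basic structure $0$-controls itself. Assume the theorem for $n$, and choose $\mcM = \mcM_0, \ldots, \mcM_{2n+1}$ as in Lemma~\ref{large}. Let $\mcM^+$ be the expansion of $\mcM_{2n+1}$ given by Lemma~\ref{base points}, and let $\mcM'$ $n$-control $\mcM^+$. We show that $\mcM'$ $(n+1)$-controls $\mcM$.

Let $a, b$ be grids of shape $I$ with the same $\mcM'$-types on their faces. We may assume that the dimension is exactly $n+1$. Let $K$ be a nonsingleton part and $J = I \setminus K$. There is an isomorphism $g : \mcM^+[a_J] \to \mcM^+[b_J]$. Fix $i \in K$ and put $y = g(a_i)$ and $y' = b_i$. By Lemma~\ref{one part} it suffices to show that $y \se y'$ in $\mcM[b_J]$, and we may assume that $y \neq y'$.

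For every face $\sigma$ of $J$ we have $(b_\sigma, y) \equiv (a_\sigma, a_i) \equiv (b_\sigma, y')$ in $\mcM^+$. Let $C$ be the set of entries of the singleton parts of $b$. Since these parts can be added to any face, $(b_\sigma, y) \equiv_C (b_\sigma, y')$ in $\mcM^+$. Lemma~\ref{base points}, with $Y = b(J) \cup \{y, y'\}$, now gives an element $e$ which satisfies the hypotheses of Lemma~\ref{large} for the grid $b_J$. Hence $y \se y'$ in $\mcM[b_J]$. \hfill $\square$

\section{Amalgamation along the cliques of a graph}\label{Cliques}

\noindent
Let $\Delta$ be a complex with union $I$, and let $\mcM'$ be an expansion of $\mcM$. An {\em $\mcM'$-pattern} on $\Delta$ assigns to each $\sigma \in \Delta$ the type $p_\sigma$, in $\mcM'$, of a tuple of distinct elements indexed by $\sigma$, so that $p_\sigma \subseteq p_\tau$ whenever $\sigma \subseteq \tau$. The pattern is {\em realized in $\mcM$} if there is an injective $a : I \to M$ such that each $a_\sigma$ realizes the restriction of $p_\sigma$ to $\mcM$. For a finite graph $G$, let $\Cl(G)$ be the complex of its cliques.

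\begin{theor}\label{clique theorem}
For every basic $\mcM$ and every $r$ there is a basic expansion $\mcM'$ such that, for every finite $r$-partite graph $G$, every $\mcM'$-pattern on $\Cl(G)$ is realized in $\mcM$.
\end{theor}

\noindent
We begin with complete multipartite graphs, whose cliques are the faces of a shape.

\begin{lem}\label{existence for grids}
For every basic $\mcM$ and every $n$ there is a basic expansion $\mcM'$ such that every $\mcM'$-pattern on the faces of a shape of dimension at most $n$ is realized in $\mcM$.
\end{lem}

\begin{proof}
For $n = 0$ take $\mcM' = \mcM$. To pass from $n$ to $n+1$, let $\mcM_1$ $n$-control $\mcM$, and let $\mcM'$ be given by the induction hypothesis for $\mcM_1$. Consider an $\mcM'$-pattern on a shape $I$ of dimension $n+1$. Let $K$ be a nonsingleton part and $J = I \setminus K$.

For $i \in K$ the shape $J \cup \{i\}$ has dimension $n$, so the pattern on it is realized in $\mcM_1$ by some grid $a^i$. The grids $a^i_J$ have the same $\mcM_1$-types on their faces. Let $a_J$ be one of them. Then there are isomorphisms $f_i : \mcM[a^i_J] \to \mcM[a_J]$. Choose distinct elements $a_i$, for $i \in K$, such that $a_i$ has the same $\mcM$-type over $a_J$ as $f_i(a^i_i)$. The resulting grid realizes the pattern in $\mcM$.
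\end{proof}

\subsection{Proof of Theorem~\ref{clique theorem}}

For a shape $I$ disjoint from $G$, let $I * G$ be the complex of all unions of a face of $I$ and a clique of $G$. We prove the following statement by induction on $r$, for all $n$ and all basic $\mcM$.
\begin{itemize}
\item[$(P_{n,r})$] There is a basic expansion $\mcM'$ such that every $\mcM'$-pattern on $I * G$ is realized in $\mcM$, whenever $I$ has dimension at most $n$ and $G$ is $r$-partite.
\end{itemize}
The theorem is the case of the empty shape.

Let $\mcM_0$ be the expansion of $\mcM$ given by Lemma~\ref{existence for grids} for dimension $n + r$. For $s < \binom{r}{2}$ let $\mcM_{s+1}$ be the expansion of $\mcM_s$ given by $(P_{n+1, r-2})$. Put $\mcM' = \mcM_{\binom{r}{2}}$. When $r \leq 1$, no induction hypothesis is used.

Fix a partition of $G$ into $r$ independent classes. Let $G'$ be obtained by adding all missing edges between two chosen classes. We claim that every $\mcM_{s+1}$-pattern on $I * G$, once restricted to $\mcM_s$, extends to an $\mcM_s$-pattern on $I * G'$.

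Let $vw$ be a new edge, and let $G_{vw}$ be the subgraph of $G$ induced on the common neighbours of $v$ and $w$. It is $(r-2)$-partite. Let $I_{vw}$ be the shape $I$ with the additional part $\{v, w\}$. Then $I_{vw} * G_{vw}$ is a subcomplex of $I * G$, and by $(P_{n+1,r-2})$ the pattern on it is realized in $\mcM_s$. Use this realization to give an $\mcM_s$-type to each member of $I * G'$ which contains $v$ and $w$. These types are compatible with each other and with the old ones. Every new member of $I * G'$ contains exactly one new edge, so the choices for different new edges do not interfere. This proves the claim.

Starting with an $\mcM'$-pattern, apply the claim to each pair of classes in turn. We end with an $\mcM_0$-pattern on $I * G''$, where $G''$ is complete $r$-partite. This complex consists of the faces of a shape of dimension at most $n + r$. So the pattern is realized in $\mcM$. \hfill $\square$

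\section{Simple homogeneous structures have Ramsey expansions and come from free amalgamation}\label{Main}

\noindent
By Fact~\ref{BFM}, both theorems of this section apply to every simple homogeneous structure.

\begin{theor}\label{main Ramsey}
Suppose that $\mcM$ is homogeneous and simple or, more generally, satisfies \eqref{T}. Then $\mcM$ has finite Ramsey degrees. Hence $\mcM$ has an $\omega$-categorical Ramsey expansion, and the universal minimal flow of $\mathrm{Aut}(\mcM)$ is metrizable.
\end{theor}

\begin{theor}\label{main free}
Suppose that $\mcM$ is homogeneous and simple or, more generally, satisfies \eqref{T}. Then $\mcM$ has the same age as a structure which is interpretable without parameters in an ordered free structure $\mcF$. If $\mcM$ is basic, it has the same age as a reduct of such an $\mcF$.
\end{theor}

\subsection{Proof of Theorem~\ref{main Ramsey}}

We use the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR89}, with equivalence of grids in place of isomorphism. A {\em transversal} of a grid is the set of entries on a maximal face. A {\em subgrid} is obtained by shrinking, and possibly reindexing, each part.

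\begin{lem}\label{partite lemma}
Let $\mcM$ be basic and $j \geq 1$. There is $d$ with the following property. For every grid $a$ with $j$ parts and every $q$, there is a grid $b$ with $j$ parts such that, for every $q$-colouring of the transversals of $b$, at most $d$ colours occur on some subgrid $b' \approx a$.
\end{lem}

\begin{proof}
Let $\mcM_1$ $j$-control $\mcM$, and let $\mcM_2$ be the expansion of $\mcM_1$ given by Theorem~\ref{clique theorem} for $r = j$. Let $d$ be the number of $j$-types of $\mcM_2$.

Let $a$ have shape $I$, with parts $I_1, \ldots, I_j$. We define a structure $W$ on $I$. For each nonempty $T \subseteq \{1, \ldots, j\}$ and each $|T|$-type $p$ of $\mcM_2$ it has a relation, consisting of the tuples in $\prod_{t \in T} I_t$ whose image under $a$ realizes $p$. In a structure for this vocabulary, call two distinct points adjacent if they occur together in a related tuple. Let $\mbF$ be the class of finite structures all of whose cliques embed into $W$. This is a free amalgamation class. Order $W$ so that $I_1 < \cdots < I_j$, and let $Z$ be given by Fact~\ref{NR}.

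The adjacency graph of $Z$ is $j$-partite, and the relations of $Z$ define an $\mcM_2$-pattern on its cliques. Realize this pattern in $\mcM_1$, and regard the realization as a grid $b$ with $j$ parts. Given a $q$-colouring of its transversals, Fact~\ref{NR} yields a substructure isomorphic to $W$ in which the colour of a transversal depends only on the $\mcM_2$-type assigned to it. So the corresponding subgrid $b'$ has at most $d$ colours. Its faces have the same $\mcM_1$-types as those of $a$, and therefore $b' \approx a$ in $\mcM$.
\end{proof}

\begin{lem}\label{basic Ramsey}
Every basic structure $\mcM$ has finite Ramsey degrees.
\end{lem}

\begin{proof}
Let $d$ be as in Lemma~\ref{partite lemma}. Fix a $q$-colouring of the $j$-element subsets of $M$, and a finite $B \subseteq M$ with $|B| \geq j$. We find a copy of $B$ on which at most $d$ colours occur. The bound $d j^j$ for tuples then follows: order $M$ arbitrarily, and colour each $j$-set by the list of the colours of the $j$-tuples formed from it.

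By Ramsey's theorem, choose $m$ such that every colouring of the $j$-subsets of $\{1, \ldots, m\}$ with $2^q$ colours is constant on the $j$-subsets of some $|B|$-set. A {\em picture} is a finite subset of $M$ partitioned into nonempty parts numbered $1, \ldots, m$. A {\em morphism} of pictures is an injection which preserves the numbers of the parts, and is elementary on every set that meets each part at most once. Morphisms are closed under composition. Let $P_0$ consist of disjoint copies of $B$, one for each $|B|$-subset $S$ of $\{1, \ldots, m\}$, having one point in each part numbered by $S$.

Enumerate the $j$-subsets of $\{1, \ldots, m\}$ as $T_1, \ldots, T_h$. Given $P_{s-1}$, let $a$ be the grid formed by its parts numbered by $T_s$, and let $R$ be the rest of the picture. Take $b$ from Lemma~\ref{partite lemma}. For every subgrid $b' \approx a$ choose an isomorphism $f_{b'} : \mcM[a] \to \mcM[b']$. After composing with automorphisms of $\mcM$ over $b'$, we may assume that the sets $f_{b'}(R)$ are disjoint from $b$ and from each other. Let $P_s$ be the union of these sets and $b$, with the inherited numbering.

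For every such $b'$, the map which sends $a$ to $b'$ and agrees with $f_{b'}$ on $R$ is a morphism $P_{s-1} \to P_s$. So for every $q$-colouring of the $j$-subsets of $P_s$, there is a morphism $P_{s-1} \to P_s$ in whose image the transversals of the parts numbered by $T_s$ have at most $d$ colours.

Apply this for $s = h, \ldots, 1$, pulling the colouring back at each step. We obtain a morphism $P_0 \to P_h$ in whose image, for every $s$, the transversals of the parts numbered by $T_s$ have at most $d$ colours. Colour $T_s$ by the set of these colours. By the choice of $m$, all $j$-subsets of some $|B|$-set $S$ receive the same set. The image of the copy of $B$ associated with $S$ is then a copy of $B$ with at most $d$ colours.
\end{proof}

Now suppose that $\mcM$ satisfies \eqref{T}, and take $\mcN$, $X \subseteq N^r$ and $\pi$ from Lemma~\ref{reduction}. Let $d$ be the bound for $rj$-tuples in $\mcN$. Given a finite colouring of $M^j$, colour $(\bar u_1, \ldots, \bar u_j) \in X^j$ by the colour of $(\pi(\bar u_1), \ldots, \pi(\bar u_j))$, and give the other $rj$-tuples one further colour. For a finite $B \subseteq M$, choose a finite $Y \subseteq N$ such that $\pi(X \cap Y^r)$ contains a copy of $B$. Let $Y'$ be a copy of $Y$ with at most $d$ colours. By Lemma~\ref{reduction}(1), $\pi(X \cap (Y')^r)$ contains a copy of $B$, and at most $d$ colours occur on its $j$-tuples. The remaining assertions follow from Fact~\ref{Zucker}. \hfill $\square$

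\subsection{Proof of Theorem~\ref{main free}}

Suppose first that $\mcM$ is basic. We may assume that all its $\es$-definable relations are named. Let $\mcM^*$ be an $\omega$-categorical Ramsey expansion. It can replace all the expansions in Theorem~\ref{clique theorem} at once.

\begin{lem}\label{all graphs}
For every finite graph $G$, every $\mcM^*$-pattern on $\Cl(G)$ is realized in $\mcM$.
\end{lem}

\begin{proof}
Let $G$ have $r$ vertices, and take $\mcM'$ from Theorem~\ref{clique theorem}. Choose a finite $B \subseteq M$ in which all $r$-types of $\mcM^*$ are realized. As $\mcM^*$ is Ramsey, we may assume that the $\mcM'$-type of a tuple from $B$ of length at most $r$ depends only on its $\mcM^*$-type. This gives a map from $\mcM^*$-types to $\mcM'$-types which preserves $\mcM$-types and commutes with permuting and deleting variables. It turns the given pattern into an $\mcM'$-pattern, which is realized in $\mcM$.
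\end{proof}

Let $\mbF$ be the class of finite graphs with an $\mcM^*$-pattern on their cliques, using one relation symbol for each type of a tuple of distinct elements of $\mcM^*$. A free amalgam has no new cliques, so $\mbF$ is a free amalgamation class. It has finitely many isomorphism types of each size. Let $\mcF$ be the corresponding ordered free structure. By Lemma~\ref{all graphs}, compactness and $\omega$-categoricity, there is an injection $\iota : F \to M$ which gives every clique its prescribed $\mcM$-type.

Since $\mcF$ is Ramsey, every finite subset of $F$ has a copy on which the $\mcM$-type of $\iota(\bar u)$ depends only on the $\mcF$-type of $\bar u$. By K\"onig's lemma we obtain a map $\eta$ from the types of $\mcF$ to those of $\mcM$ with two properties. It gives cliques their prescribed $\mcM$-types. Also, every finite subset of $F$ has an injection into $M$ which sends each tuple $\bar u$ to a realization of $\eta(\tp(\bar u))$.

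Let a relation symbol $R$ of $\mcM$ hold of a tuple $\bar u$ from $F$ if $R(\bar x) \in \eta(\tp(\bar u))$. This defines a reduct of $\mcF$. Its age is contained in that of $\mcM$, by the second property. The ages are equal by the first, since each finite subset of $\mcM^*$ occurs as a clique in $\mcF$.

In general, take $\mcN$, $X$ and $\pi$ from Lemma~\ref{reduction}, with all $\es$-definable relations of $\mcN$ named. Let $\mcN'$ be a reduct of an ordered free structure which has the same age as $\mcN$. We may regard $\mcN'$ as a substructure of $\mcN$. Put $X' = X \cap (N')^r$. By Lemma~\ref{reduction}(1), the preimages under $\pi$ of equality and of the relations of $\mcM$ are quantifier-free definable in $\mcN$, as is $X$. So $\pi$ restricted to $X'$ interprets the substructure of $\mcM$ with universe $\pi(X')$ in $\mcN'$. Since $\mcN'$ has the same age as $\mcN$, Lemma~\ref{reduction} shows that this substructure has the same age as $\mcM$. \hfill $\square$

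\medskip
We close with three examples which show why the hypotheses are there.

\begin{exam}
(i) The expansion in Theorem~\ref{clique theorem} is needed. Let $\mcM$ be the generic two-graph, that is, the reduct of the random graph which records the triples spanning an odd number of edges. It is basic, and it is the geometry in the last example of \cite{AK}. Every edge of an octahedron lies in two of its eight triangles, so the number of odd triangles is even. Hence the $\mcM$-pattern on $\Cl(K_{2,2,2})$ with exactly one odd triangle is not realized. Types over a base point $e$ remove the obstruction: joining $x$ to $y$ when $exy$ is odd gives a graph which induces the two-graph on $M \setminus \{e\}$.

(ii) Clique complexes cannot be replaced by arbitrary complexes. Let $\mcM$ be the generic tetrahedron-free 3-hypergraph, which is basic, and let $\mcM'$ be any $\omega$-categorical expansion. By Fact~\ref{NR}, there is an ordered hyperedge all of whose increasing pairs have the same $\mcM'$-type. Placing its type on the four increasing triples from $\{1, 2, 3, 4\}$ gives an $\mcM'$-pattern on $\mcP^-(\{1,2,3,4\})$ which is not realized in $\mcM$.

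(iii) Trivial dependence cannot be dropped from \eqref{T}. The countable symplectic space over $\mathbb{F}_2$ satisfies the other conditions, and it does not have finite Ramsey degrees \cite{BHJN}.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AK} O. Ahlman, V. Koponen, {\em On sets with rank one in simple homogeneous structures}, Fundamenta Mathematicae, Vol. 228 (2015); arXiv:1403.3079.

\bibitem{BFM} J. Baldwin, J. Freitag, S. Mutchnik, {\em Simple homogeneous structures and indiscernible sequence invariants}, arXiv:2405.08211.

\bibitem{BPT} M. Bodirsky, M. Pinsker, T. Tsankov, {\em Decidability of definability}, The Journal of Symbolic Logic, Vol. 78 (2013) 1036--1054.

\bibitem{BHJN} S. Brenner, J. Hubi\v{c}ka, C. Jahel, J. Ne\v{s}et\v{r}il, {\em Parity obstructions to precompact Ramsey expansions}, arXiv:2611.38698.

\bibitem{Cas} E. Casanovas, {\em Simple Theories and Hyperimaginaries}, Cambridge University Press (2011).

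\bibitem{EHN} D. Evans, J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, {\em Automorphism groups and Ramsey properties of sparse graphs}, Proceedings of the London Mathematical Society, Vol. 119 (2019) 515--546.

\bibitem{GKK} J. Goodrick, B. Kim, A. Kolesnikov, {\em Type-amalgamation properties and polygroupoids in stable theories}, Journal of Mathematical Logic, Vol. 15 (2015).

\bibitem{Hru} E. Hrushovski, {\em Groupoids, imaginaries and internal covers}, Turkish Journal of Mathematics, Vol. 36 (2012) 173--198.

\bibitem{HN} J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, {\em All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms)}, Advances in Mathematics, Vol. 356 (2019).

\bibitem{KPT} A. Kechris, V. Pestov, S. Todorcevic, {\em Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geometric and Functional Analysis, Vol. 15 (2005) 106--189.

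\bibitem{Kop-one-based} V. Koponen, {\em Homogeneous 1-based structures and interpretability in random structures}, Mathematical Logic Quarterly, Vol. 63 (2017); arXiv:1403.3757.

\bibitem{Kop-binary} V. Koponen, {\em Binary simple homogeneous structures}, Annals of Pure and Applied Logic, Vol. 169 (2018); arXiv:1609.02433.

\bibitem{Kop-ternary} V. Koponen, {\em On constraints and dividing in ternary homogeneous structures}, The Journal of Symbolic Logic, Vol. 83 (2018); arXiv:1707.05954.

\bibitem{Lach87} A. H. Lachlan, {\em Structures coordinatized by indiscernible sets}, Annals of Pure and Applied Logic, Vol. 34 (1987) 245--273.

\bibitem{Lach97} A. H. Lachlan, {\em Stable finitely homogeneous structures: a survey}, in Algebraic Model Theory, Kluwer (1997) 145--159.

\bibitem{NR77} J. Ne\v{s}et\v{r}il, V. R\"odl, {\em Partitions of finite relational and set systems}, Journal of Combinatorial Theory, Series A, Vol. 22 (1977) 289--312.

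\bibitem{NR89} J. Ne\v{s}et\v{r}il, V. R\"odl, {\em The partite construction and Ramsey set systems}, Discrete Mathematics, Vol. 75 (1989) 327--334.

\bibitem{Pal} D. Palac\'{\i}n, {\em Generalized amalgamation and homogeneity}, The Journal of Symbolic Logic, Vol. 82 (2017).

\bibitem{She} S. Shelah, {\em Classification Theory}, revised edition, North-Holland (1990).

\bibitem{Wag} F. O. Wagner, {\em Simple Theories}, Kluwer (2000).

\bibitem{Zuc} A. Zucker, {\em Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem}, Transactions of the American Mathematical Society, Vol. 368 (2016) 6715--6740.

\end{thebibliography}
\end{document}
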